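# A short proof of the Han–Mathai loop Hori theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Mathai proved that the loop Hori maps between the winding q-loop spaces of a T-dual pair are isomorphisms of complexes. We realise the two complexes as the kernels of two contractions on a single space of scalar forms. The theorem then follows from the Leibniz rule and Cartan's formula by three one-line computations.

## 1. Introduction

Bouwknegt, Evslin and Mathai [BEM], extending Hori [Ho], showed that T-dual circle bundles have isomorphic twisted complexes of invariant forms. Han and Mathai extended this to forms of arbitrary momentum [HM18], and then to winding q-loop spaces [HM22, Theorem 3.2]. We reprove the last result, for all winding numbers and momenta.

The only previous proof I know is the one in [HM22]. The later dualities for free loop spaces [HM25] and sphere mapping spaces [HM26] concern different complexes, made of invariant forms.

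The proof in [HM22] has two parts.

- For invertibility, forms are split locally into horizontal and vertical components, and each map is evaluated on each parity. The loop average of $A\wedge\hat A$ is not the product of the averages, so a correction form $\kappa$ is introduced and shown to be basic.
- For the chain property, the proof invokes an interchange theorem for twisted fibre integration, established by a further local computation in [HM18].

A separate proposition shows that the exotic differential squares to zero.

**What is new** is the proof. We never expand the Hori kernel $E$; we only conjugate by it. The Hori maps become $\iota E$ and $\hat\iota E^{-1}$, where $\iota,\hat\iota$ are contractions, so each composite is a single anticommutator. The exotic differential becomes $E(D-un\hat\iota)E^{-1}$, where $D$ is the ordinary twisted differential, and its extra term is killed by $\hat\iota^2=0$. This removes the component formulae, the parity cases, the form $\kappa$ and the interchange theorem. Flatness of the exotic differential becomes a consequence. We take only definitions from [HM18, HM22].

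The individual tools are known. Contraction is used in place of fibre integration in [LM, HM25]. Conjugation by the exponential of a 2-form is the $B$-field transform, applied to T-duality in [CG], and versions of the last two identities in (7) below occur in the chain-map computation of [HM22]. Viewing T-duality as a Clifford multiplication is familiar in physics; see for example [HaMi].

## 2. Definitions and statement

**Conventions.** Forms are complex valued, and a form also denotes its pullbacks and the operator of left multiplication by it. The variable $u$ has degree 2, and series in $u^{\pm1}$ may contain forms of unbounded degree.

Factors of $2\pi i$ are suppressed in [HM22]. We achieve this by dividing the period-one generator of every circle action by $2\pi i$. Thus on a principal circle bundle with generator $v$, connection $A$ and fibre coordinate $z\in\mathbb T=U(1)$, we have $\iota_vA=1$ and $L_vz=z$. Fibre integration is normalised by $\int^{\mathbb T}d\log z\wedge\eta=\eta$ for $\eta$ on the base.

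**The T-dual pair.** Let $Z,\hat Z\to X$ be principal circle bundles with groups $\mathbb T,\hat{\mathbb T}$, generators $v,\hat v$ and connections $A,\hat A$. They carry closed invariant 3-forms $H,\hat H$ such that

$$\hat H-H=d(A\wedge\hat A)\quad\text{on }Z\times_X\hat Z.\tag{1}$$

Fix open sets $U_\alpha\subset X$ trivialising both bundles, such that every loop in $X$ lies in some $U_\alpha$. Let $z_\alpha$ be the fibre coordinates of $Z$, and write $A=A_\alpha+d\log z_\alpha$ and $h_{\alpha\beta}=z_\alpha/z_\beta$.

**The loop spaces.** Fix $m,n\in\mathbb Z$. Let $Y=L^{\mathcal{DQ}}X$ be the space of smooth loops $\gamma:\mathbb R/\mathbb Z\to X$ along which both bundles have trivial holonomy. Put

$$\begin{aligned}
P&=L^{\mathcal{DQ}}_mZ=\{\text{loops }x\text{ in }Z\text{ over a loop of }Y:\ A(\dot x)\equiv2\pi i m\},\\
\hat P&=L^{\mathcal{DQ}}_n\hat Z=\{\text{loops }x\text{ in }\hat Z\text{ over a loop of }Y:\ \hat A(\dot x)\equiv2\pi i n\},\\
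C&=P\times_Y\hat P.
\end{aligned}$$

The loops of $P$ over $\gamma$ are exactly $s\mapsto e^{2\pi ims}\tilde\gamma(s)$, where $\tilde\gamma$ is a horizontal lift of $\gamma$. So $P$ is the pullback of $Z$ along $\gamma\mapsto\gamma(0)$, and likewise for $\hat P$. Hence $C\to\hat P$ is a principal $\mathbb T$-bundle and $C\to P$ is a principal $\hat{\mathbb T}$-bundle. We still call the generators $v,\hat v$, and write $\iota,\hat\iota$ for their contractions. We do not assume that $Y$ is a manifold (see Remark 1).

For a form $\eta$ and a circle-valued function $f$, define on loops

$$\underline\eta=\int_0^1\mathrm{ev}_s^*\eta\,ds,\qquad \langle f\rangle(x)=\exp\int_0^1\log f(x(s))\,ds.$$

Any continuous branch of the logarithm on $[0,1]$ gives the same $\langle f\rangle$. Clearly $\langle fg\rangle=\langle f\rangle\langle g\rangle$ and $d\log\langle f\rangle=\underline{d\log f}$. Averaging commutes with $d$. It also commutes with $\iota$ and $\hat\iota$, since each $\mathrm{ev}_s$ is equivariant.

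**The vertical holonomy line bundle.** A form on $\hat P$ with values in $\mathcal L=\mathcal L^{\mathrm v}_{\hat H}$ is a family $\theta=(\theta_\alpha)$, with $\theta_\alpha$ defined on the loops over $U_\alpha$. The gluing law and connection are

$$\theta_\alpha=\langle h_{\alpha\beta}\rangle^n\theta_\beta,\qquad(\nabla\theta)_\alpha=(d+n\underline{A_\alpha})\theta_\alpha.\tag{2}$$

This is the definition in [HM22] written out. There one starts from a gerbe $(\hat B_\alpha,\hat L_{\alpha\beta})$, chosen so that $-\iota_{\hat v}\hat B_\alpha=A_\alpha$ and $\hat L_{\alpha\beta}$ has holonomy $h_{\alpha\beta}$ around the fibres. The vertical velocity of a loop in $\hat P$ is $\hat K^{\mathrm v}=n\hat v$, that is, $n$ turns per unit time. So the connection form $-\iota_{\hat K^{\mathrm v}}\underline{\hat B_\alpha}$ is $n\underline{A_\alpha}$. Vertical transport in $\hat L_{\alpha\beta}$ accumulates phase at the rate $n\log h_{\alpha\beta}(\gamma(s))$, so its holonomy, which is the transition function, is $\langle h_{\alpha\beta}\rangle^n$.

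**The complexes.** The spaces $\mathcal B_{-n}(L_m^{\mathcal{DQ}}Z)$ and $\mathcal A^{\mathrm v}(L_n^{\mathcal{DQ}}\hat Z)$ of [HM22], with their operators, are

$$\begin{aligned}
\mathcal B&=\{\omega\in\Omega(P)[[u,u^{-1}]]:L_v\omega=-n\omega\},& D&=d+u^{-1}\underline H,\\
\mathcal A&=\Omega(\hat P,\mathcal L)^{\hat{\mathbb T}}[[u,u^{-1}]],& \hat D&=\nabla-un\,\hat\iota+u^{-1}\underline{\hat H}.
\end{aligned}$$

Invariance of $\theta$ means $L_{\hat v}\theta_\alpha=0$. Each operator is built from invariant data, so it preserves its space.

**The loop Hori maps.** The functions $\zeta_\alpha=\langle z_\alpha\rangle$ are fibre coordinates on $P$, written $e^{2\pi i\lambda_\alpha}$ in [HM22]. On $C$ put

$$b=\underline{A\wedge\hat A},\qquad E=e^{-u^{-1}b}.$$

The maps $\tau=\tau_{m,n}$ and $\hat\sigma=\hat\sigma_{n,m}$ are defined, for $\omega\in\mathcal B$ and $\theta\in\mathcal A$, by

$$(\tau\omega)_\alpha=\int^{\mathbb T}\zeta_\alpha^{\,n}E\,\omega,\qquad \hat\sigma\theta=\int^{\hat{\mathbb T}}\zeta_\alpha^{-n}E^{-1}\theta_\alpha.\tag{3}$$

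In the language of [HM22], $\zeta_\alpha^n$ is the twist in the twisted fibre integral, and $\zeta_\alpha^{-n}$ is the power $\rho_m^{-n}$ of the tautological section. The dual maps $\hat\tau_{n,m}$ and $\sigma_{m,n}$ are obtained by exchanging $(Z,A,H,m)$ with $(\hat Z,\hat A,\hat H,n)$.

**Theorem** (Han–Mathai). *For all $m,n\in\mathbb Z$:*

*(i) The maps $\tau:\mathcal B\to\mathcal A$ and $\hat\sigma:\mathcal A\to\mathcal B$ are well-defined, parity-reversing isomorphisms, with*

$$\hat\sigma\tau=-u^{-1}\,\mathrm{Id},\qquad\tau\hat\sigma=-u^{-1}\,\mathrm{Id}.$$

*(ii) Both $(\mathcal B,D)$ and $(\mathcal A,\hat D)$ are complexes, and*

$$\tau D=-\hat D\tau,\qquad\hat\sigma\hat D=-D\hat\sigma.$$

*The same statements hold for the dual maps.*

**The factor $u^{-1}$.** In [HM22] the composites are printed as $-\mathrm{Id}$. With the definitions (3) the factor $u^{-1}$ is necessary, because each map lowers total degree by one. For example, if $X$ is a point and $n=0$, then $\tau(1)=-u^{-1}\underline{\hat A}$ and $\hat\sigma(\underline{\hat A})=1$. The printed identities hold exactly on replacing $\hat\sigma$ by $u\hat\sigma$, or on setting $u=1$ in the $\mathbb Z/2$-graded picture. Since $u$ is invertible and commutes with every operator here, nothing else is affected.

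## 3. Proof

Besides the Leibniz rule and Cartan's formula, we use two textbook facts about a principal circle bundle with generator $w$.

- **(a)** Pullback identifies forms on the base with forms killed by $\iota_w$ and $L_w$.
- **(b)** Under this identification, the fibre integral of an invariant form is its contraction with $w$.

### Step 1. Put both complexes in one space

Let

$$W=\{\psi\in\Omega(C)[[u,u^{-1}]]:\ L_v\psi=-n\psi,\ \ L_{\hat v}\psi=0\}.$$

This space is preserved by $d$, $\iota$, $\hat\iota$ and multiplication by invariant forms, such as $E^{\pm1}$. By (a), pullback identifies $\mathcal B$ with $W\cap\ker\hat\iota$.

The definition of $\zeta_\alpha$ gives

$$\zeta_\alpha/\zeta_\beta=\langle h_{\alpha\beta}\rangle,\qquad d\log\zeta_\alpha=\underline A-\underline{A_\alpha}.\tag{4}$$

In particular $L_v\zeta_\alpha=\zeta_\alpha$ and $L_{\hat v}\zeta_\alpha=0$. For $\theta\in\mathcal A$, the forms $\zeta_\alpha^{-n}\theta_\alpha$ therefore glue, by (2), to an element of $W\cap\ker\iota$. Conversely, if $\psi\in W\cap\ker\iota$, the forms $\zeta_\alpha^n\psi$ descend by (a) to an element of $\mathcal A$. From now on we identify

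$$\mathcal B=W\cap\ker\hat\iota,\qquad\mathcal A=W\cap\ker\iota.\tag{5}$$

By (4), $\zeta_\alpha^{-n}(d+n\underline{A_\alpha})\zeta_\alpha^n=d+n\underline A$. Each integrand in (3) is invariant under the circle being integrated out, so (b) applies. Hence under (5),

$$\nabla=d+n\underline A,\qquad\tau=\iota E,\qquad\hat\sigma=\hat\iota E^{-1},\tag{6}$$

where products denote composition of operators. Since $\iota^2=\hat\iota^2=0$, the map $\tau$ takes values in $\mathcal A$ and $\hat\sigma$ takes values in $\mathcal B$. Both are odd.

### Step 2. Conjugate by $E$

We have $\iota b=\underline{\hat A}$ and $\hat\iota b=-\underline A$, and (1) gives $db=\underline{\hat H}-\underline H$. The Leibniz rule now yields three operator identities on $W$:

$$E^{-1}\iota E=\iota-u^{-1}\underline{\hat A},\qquad
E\,\hat\iota E^{-1}=\hat\iota-u^{-1}\underline A,\qquad
EDE^{-1}=d+u^{-1}\underline{\hat H}.\tag{7}$$

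Subtracting $un$ times the second from the third gives

$$E(D-un\,\hat\iota)E^{-1}=d+n\underline A-un\,\hat\iota+u^{-1}\underline{\hat H}=\hat D.\tag{8}$$

### Step 3. Compute

Let $\omega\in\mathcal B$ and $\theta\in\mathcal A$, so that $\hat\iota\omega=0$ and $\iota\theta=0$. The contractions anticommute, and $\iota(\underline A)=\hat\iota(\underline{\hat A})=1$. So (6) and (7) give

$$\hat\sigma\tau\,\omega=\hat\iota\,(\iota-u^{-1}\underline{\hat A})\,\omega=-u^{-1}\omega,$$

$$\tau\hat\sigma\,\theta=\iota\,(\hat\iota-u^{-1}\underline A)\,\theta=-u^{-1}\theta.$$

This proves (i).

The form $\underline H$ comes from $P$, so $\hat\iota(\underline H)=0$. Cartan's formula then gives $\hat\iota D+D\hat\iota=L_{\hat v}=0$ on $W$. By (8) and $\hat\iota^2=0$,

$$\hat\sigma\hat D=\hat\iota\,(D-un\,\hat\iota)E^{-1}=-D\,\hat\iota E^{-1}=-D\hat\sigma.$$

Since $\tau=-u^{-1}\hat\sigma^{-1}$, we also get $\tau D=-\hat D\tau$. We have $D^2=0$ because $\underline H$ is closed and odd, and hence $\hat D^2=\tau D^2\tau^{-1}=0$ on $\mathcal A$. This proves (ii).

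Finally, (1) can be rewritten as $H-\hat H=d(\hat A\wedge A)$. The hypotheses are thus unchanged by exchanging the two sides, which proves the dual statements. ∎

## 4. Remarks

**1. Forms on the loop spaces.** The holonomy conditions defining $Y$ need not be transverse. In general one reads forms in Chen's sense [Ch]. For every smooth family $U\to Y$ of loops, with $U$ open in a Euclidean space, the spaces $P$, $\hat P$ and $C$ pull back to ordinary principal bundles over $U$. A form on one of these spaces is a collection of forms on its pullbacks, compatible with smooth changes of parameters. Every operation above respects such changes. So (a), (b) and Cartan's formula are needed only on finite-dimensional manifolds. Where $Y$ is a manifold, the proof applies equally to its ordinary forms.

**2. The finite-dimensional theorems.** Replace $P,\hat P$ by $Z,\hat Z$ and delete all underlines and angle brackets. Section 3 then proves, word for word, that the exotic Hori maps of [HM18] are isomorphisms of complexes. The case $n=0$ is the isomorphism of [BEM].

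## References

[BEM] P. Bouwknegt, J. Evslin, V. Mathai, *T-duality: topology change from H-flux*, Comm. Math. Phys. 249 (2004), 383–415.

[CG] G. R. Cavalcanti, M. Gualtieri, *Generalized complex geometry and T-duality*, arXiv:1106.1747.

[Ch] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[HaMi] S. F. Hassan, R. Minasian, *D-brane couplings, RR fields and Clifford multiplication*, arXiv:hep-th/0008149.

[HM18] F. Han, V. Mathai, *T-duality in an H-flux: exchange of momentum and winding*, Comm. Math. Phys. 363 (2018), 333–350; arXiv:1710.07274.

[HM22] F. Han, V. Mathai, *T-duality, vertical holonomy line bundles and loop Hori formulae*, Rev. Math. Phys. 34 (2022), no. 7, 2250019; arXiv:2202.09908.

[HM25] F. Han, V. Mathai, *Loop Hori formulae for T-duality and twisted Bismut–Chern character*, arXiv:2504.20358.

[HM26] F. Han, V. Mathai, *Brane space localization and genus-0 T-duality with H-flux*, arXiv:2610.12825.

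[Ho] K. Hori, *D-branes, T-duality, and index theory*, Adv. Theor. Math. Phys. 3 (1999), 281–342.

[LM] A. Linshaw, V. Mathai, *T-duality of singular spacetime compactifications in an H-flux*, J. Geom. Phys. 129 (2018), 269–278; arXiv:1710.09927.
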